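\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}

\title{A Dichotomy for Pandora's Box Problem With Time Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the Pandora's Box Over Time problem of Amanatidis et al., a decision maker pays to inspect boxes with random rewards and keeps one reward. Time enters in three ways: inspections have durations, inspected rewards lose value, and costs and distributions vary between rounds. It was open whether this problem, or any of its three main special cases, has a polynomial-time approximation scheme. We settle all four questions. When costs and distributions do not vary, we give an efficient approximation scheme against the fully adaptive optimum, for arbitrary costs, processing times, and box-specific discounting. When either costs or distributions may vary, the problem is APX-hard, even with instant inspections and no discounting. We also show that adaptively maximizing the expected largest reward under a matroid constraint is APX-hard. Hence the known approximation schemes for ProbeMax do not extend from cardinality constraints to matroids.
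\end{abstract}

\section{Introduction}

A decision maker facing the Pandora's Box problem holds $n$ closed boxes with independent random rewards. She may pay to look inside them, one at a time, and in the end she keeps a single reward. Weitzman's index rule \cite{Wei} solves this problem exactly. It relies, however, on time playing no role: any box can be inspected at any moment, and a reward, once seen, waits forever.

Applications rarely behave this way. A firm can interview a candidate only on certain days, interviews differ in length, and a candidate who is kept waiting asks for more or leaves. Olszewski and Weber \cite{OW} called for a treatment of offers that do not last. Building on Berger et al.\ \cite{BEFF}, Amanatidis et al.\ \cite{A+} gathered these effects in one model, \emph{Pandora's Box Over Time}. They gave a $21.3$-approximation in general, a $(4+\eps)$-approximation for the special cases of \emph{Instant Inspection} and \emph{Time Slots}, and a $(1/0.7258)$-approximation for the special case of \emph{Value Discounting}. They asked whether a polynomial-time approximation scheme (PTAS) can be ruled out for the general problem or for any of these cases.

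\smallskip
\noindent\textbf{Our Contribution.}
We answer this question for all four problems.
\begin{itemize}
\item Pandora's Box With Value Discounting has an efficient PTAS (EPTAS): a $(1+\eps)$-approximation to the optimal adaptive strategy can be computed in time $f(\eps)\cdot\mathrm{poly}(|\I|)$ (Theorem~\ref{thm:eptas}). Costs, processing times, and discounting functions are arbitrary.
\item Pandora's Box With Time Slots is APX-hard, even with zero costs, no discounting, and fixed distributions on $\{0,1,2\}$ (Theorem~\ref{thm:slots}). Hence so are the Instant Inspection case and the general problem, even if only the costs, or only the distributions, vary over time.
\end{itemize}
Thus the time dependence of costs and distributions alone decides whether an approximation scheme exists. The hardness also reaches the Constrained Pandora's Box problem of Singla \cite{Sin}, in which there is no clock.
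\begin{itemize}
\item If the inspected boxes must be independent in a transversal matroid, the problem is APX-hard even with zero costs (Theorem~\ref{thm:matroid}). For uniform matroids this is adaptive ProbeMax, which has an EPTAS \cite{FLX,SS}.
\end{itemize}
In both hard settings the best \emph{non-adaptive} choice of boxes has a randomized PTAS \cite[Section~4.1]{A+}, \cite{CHL}. The hardness therefore comes from adaptivity.

\smallskip
\noindent\textbf{Technical Challenges and Techniques.}
The general scheme of Fu et al.\ \cite{FLX} requires the observations to be summarized by a value that comes from a set of constant size and never decreases. Under discounting, the summary is a function: the upper envelope of all offers in hand. It rises and falls, and the relevant durations can span any number of orders of magnitude. Costs cannot simply be absorbed into reservation values either, since a good strategy may let a reward above its reservation value decay.

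We overcome this in three steps. First, we put a random $\eps$-fraction of the boxes in reserve. The reserve acts as an offer that never expires, and the expected number of better offers, over \emph{all} boxes, is a constant. Second, we show that after a very large offer the remaining problem is essentially deterministic. Third, we construct a constant number of ages at which it suffices to evaluate offers. Any strategy can be made to meet these ages by skipping, online, a set of boxes of negligible importance. We then compress an optimal strategy into a tree of constant size and find such a tree by linear programming.

The lower bounds exploit the fact that the best reward seen so far changes the relative worth of the remaining boxes. Early inspections must then suit several futures at once, and this encodes three-dimensional matching.

\smallskip
\noindent\textbf{Further Related Work.}
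The guarantee of \cite{A+} for Value Discounting comes from a free-order prophet inequality. The recent bound of Peng and Tang \cite{PT} improves it to $1/0.745\approx1.342$. This essentially exhausts that approach, because strategies that accept or discard each reward on the spot cannot beat $1.341$ \cite{HK,Ker}. Ratios arbitrarily close to $1$ were known at the two extremes: offers that last forever \cite{Wei} and offers that expire immediately \cite{FLX,SS}. For deadlines, a special case of time slots, Qin et al.\ \cite{QZZZ} give a $2$-approximation. Boodaghians et al.\ \cite{BFLL} rule out a PTAS under precedence constraints.

Several of our tools have earlier sources. Trees of blocks are due to Bhalgat et al.\ \cite{BGK} and were developed in \cite{LY,FLX,SS}. Our last step follows the plan of Segev and Singla \cite{SS}, who guess the parameters of the blocks and round a linear program; we round by counting the support of a vertex, as in \cite{LST}. Separating a few large variables from many small ones appears in \cite{LPPSS}, and our grid of ages is inspired by linear grouping \cite{FL}. Our first reduction is in the spirit of hardness results for two-stage stochastic matching \cite{KKU,EGMS}, where the scenarios are part of the input.

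\section{Model and Preliminaries}

We use the model of \cite{A+}. There are $n$ boxes with processing times $p_i\in\mathbb N$, and a horizon $H\ge n+\sum_ip_i$. Starting to inspect (or \emph{open}) box $i$ in round $t\le H$ costs $\bar c_i(t)\ge0$ and reveals an independent reward $V_{it}\ge0$. The next inspection can start in round $t+1+p_i$, and each box is opened at most once. A strategy may stay idle, and it halts in a round $T$ of its choice. It then collects the largest of the values $\bar v_i(V_{it},T-t-p_i)$ over the opened boxes, or $0$ if there are none. Here $0\le\bar v_i(v,\tau)\le\bar v_i(v,0)=v$.\footnote{The horizon limits the inspections and not the halting round. This distinction is immaterial if discounting is non-increasing in $\tau$.}

The \emph{utility} of a strategy is its expected collected value minus its expected cost, and $\OPT$ is the largest utility. Distributions have finite support, each $\bar v_i(v,\cdot)$ is listed as a step function, and all data are rational.

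In the \emph{Instant Inspection} case all $p_i$ are $0$. In the \emph{Time Slots} case, in addition, costs are fixed and each box can be opened only in a given set of rounds. In the \emph{Value Discounting} case, box $i$ has a cost $c_i$ and a reward $V_i$ whose distribution does not depend on time.

\smallskip
\noindent\textbf{Offers.}
For Value Discounting, call $\ell_i=p_i+1$ the \emph{length} of box $i$, and write $\ell(S)=\sum_{i\in S}\ell_i$. Opening box $i$ increases the age of every earlier reward by $\ell_i$. It produces the \emph{offer} $g(\tau)=\max_{\tau'\ge\tau}\bar v_i(V_i,\tau')$, a non-increasing function of the age $\tau$ with $g(0)=V_i$. Replacing $\bar v_i$ by $g$ does not change the problem, since a strategy can wait for the best age before halting. After this replacement idling is useless, so the horizon never binds.

To \emph{simulate} a box is to draw an independent sample of its offer and proceed as if that sample had been observed. This costs nothing and takes no time, so it can only make the real offers younger.

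\smallskip
\noindent\textbf{Reservation Values.}
Let $r_i$ be the least $r$ with $\E(V_i-r)^+=c_i$, and let $Y_i=\min(V_i,r_i)$.

\begin{lemma}\label{lem:basic}
The following hold for Value Discounting and every $y\ge0$.
\begin{enumerate}
\item[(a)] $\E(V_i-y)^+-c_i\le\E(Y_i-y)^+$, with equality if $r_i\ge y$.
\item[(b)] If all offers in hand are worth at most $y$, every continuation has utility at most $y+\E\max_iY_i^+$.
\item[(c)] If an offer of constant value $y$ is in hand, deleting the boxes with $r_i\le y$ does not lower the optimal utility.
\item[(d)] $\OPT\ge\frac12\E\max_iY_i^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition of $r_i$. For (b), use the amortization of Kleinberg et al.\ \cite{KWW}. The expected cost equals the expectation of $\sum(V_i-r_i)^+$ over the newly opened boxes, and the collected value exceeds this sum by at most $\max(y,\max_iY_i)$. For (c), simulate the deleted boxes, and take $y$ in place of any simulated offer. Each simulation loses at most $\E(V_i-y)^+\le c_i$ and saves $c_i$. Part (d) is proved, with $0.7258$ in place of $\frac12$, in \cite[Section~4.3]{A+}.
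\end{proof}

\section{An Approximation Scheme for Value Discounting}

\begin{theorem}\label{thm:eptas}
There are a computable function $f$ and a deterministic algorithm with the following property. Given $\eps>0$ and an instance $\I$ of Pandora's Box With Value Discounting, it runs in time $f(\eps)\cdot\mathrm{poly}(|\I|)$ and outputs a randomized strategy that is a $(1+\eps)$-approximation to an optimal strategy.
\end{theorem}

In Sections~\ref{sec:reserve}--\ref{sec:round} we pass from $\I$ to three successively simpler problems $\I_1,\I_2,\I_3$. In Sections~\ref{sec:trees} and~\ref{sec:lp} we solve the last one.

If $\E\max_iY_i^+=0$, halting is optimal. Otherwise we scale so that $\E\max_iY_i^+=1$, and then $\OPT(\I)\ge\frac12$. An additive error of $O(\eps)$ therefore suffices. We assume that $1/\eps\ge100$ is an integer and set
\[
L=1/\eps,\qquad B=L+4,\qquad M=L^2+2,\qquad k=BML,\qquad \delta=\eps/(Bk).
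\]
A quantity is \emph{bounded} if its absolute value is at most a computable function of $\eps$.

\subsection{Making Offers Scarce}\label{sec:reserve}

Let $\theta$ be the least $y\ge0$ with $\sum_i\Pr[Y_i>y]\le L^2$. Obtain $\I_1$ from $\I$ by deleting the boxes with $r_i\le\theta$ and replacing every offer $g$ by $(g-\theta)^+$.

\begin{lemma}\label{lem:reserve}
We have $\OPT(\I)\le\theta+\OPT(\I_1)$. A strategy of utility $u$ for $\I_1$ yields a strategy of utility at least $(1-\eps)(\theta+u)$ for $\I$.
\end{lemma}

\begin{proof}
For the first statement, grant an offer of constant value $\theta$ and apply Lemma~\ref{lem:basic}(c).

For the second, consider a run of the given strategy. Let $I_i$ indicate that it opens box $i$. Let $v_i$ be the value of the offer of box $i$ in $\I$ if the strategy collects that offer at a positive value in $\I_1$, and let $v_i=0$ otherwise. Let $F$ be the event that it collects no positive value. Then
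\[
\theta+u=\sum_i\E[v_i-I_ic_i]+\theta\Pr[F].
\]
Put each box of $\I$ in a reserve $Z$ independently with probability $\eps$. Run the strategy, simulating the boxes of $Z$. The run is independent of $Z$ and of the true rewards in $Z$. It thus earns at least $(1-\eps)\sum_i\E[v_i-I_ic_i]$.

If $F$ occurs and $\theta>0$, open the boxes of $Z$ with $r_i\ge\theta$ until one has $V_i\ge\theta$, and collect it at once. For these boxes, Lemma~\ref{lem:basic}(a) gives $\E[V_i\mathbf 1_{V_i\ge\theta}]-c_i\ge\theta\Pr[V_i\ge\theta]$. So this stage earns at least $\theta$ times its probability of success. The minimality of $\theta$ gives $\sum_i\Pr[Y_i\ge\theta]\ge L^2$. Hence the stage fails with probability $\prod_i(1-\eps\Pr[Y_i\ge\theta])\le e^{-L}\le\eps$.
\end{proof}

From now on $V_i,r_i,Y_i$ refer to $\I_1$. The new $r_i$ is the old $r_i-\theta>0$, and the new $Y_i$ is the old $(Y_i-\theta)^+$. With $q_i=\Pr[V_i>0]$, we have
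\[
\sum_iq_i\le L^2,\qquad c_i\le\E V_i,\qquad \E\max_iY_i\le1 .
\]

\subsection{Capping the Offers}

Because of the costs, rewards far above $\OPT$ may appear with constant probability, and it may be right to continue after seeing one. We show that such continuations are simple.

Let $\psi(y)=\sum_i\E(Y_i-y)^+$. For $y\ge2$, Markov's inequality gives $\Pr[\max_jY_j\le y]\ge\frac12$. Considering the events that exactly one $Y_i$ exceeds $y$, we get $1\ge\frac12\sum_i\E[Y_i\mathbf 1_{Y_i>y}]$. Therefore
\begin{equation}\label{eq:tail}
\psi(y)\le2\qquad\text{and}\qquad\sum_i\Pr[Y_i>y]\le2/y\qquad(y\ge2).
\end{equation}

\begin{lemma}\label{lem:high}
Let $G(\tau)$ be the best value of the offers in hand after $\tau$ more rounds, and suppose $y=G(0)>L$. For a set $S$ of unopened boxes, put
\[
\Phi(S)=G(\ell(S))+\sum_{i\in S}\E(Y_i-y)^+ .
\]
For each $S$ there is an explicit continuation of utility at least $\Phi(S)-4\eps$. Every continuation has utility at most $\max_S\Phi(S)+9\eps$.
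\end{lemma}

\begin{proof}
Given $S$, open its boxes with $r_i>y$ in any order, halting early if some $V_i>y$. By \eqref{eq:tail}, each of them is reached with probability $\sigma_i\ge1-2/y$. Since $G(\ell(S))\le y$, the utility is at least
\[
G(\ell(S))+\sum_{i\in S:\,r_i>y}\sigma_i\big(\E(V_i-y)^+-c_i\big)\ge\Phi(S)-\frac2y\,\psi(y)\ge\Phi(S)-4\eps .
\]

For the upper bound, grant an offer of constant value $y-3$ and delete the boxes with $r_i\le y-3$. Rewards of at most $y-3$ are now irrelevant. So some optimal continuation opens a fixed sequence $S$ as long as it sees only such rewards, and then halts with $z=\max\{G(\ell(S)),y-3\}$. If it sees $V_i>y-3$, then by Lemma~\ref{lem:basic}(b) it goes on to earn at most $\max(V_i,y)+1\le z+4+(V_i-y)^+$. Let $\sigma_i$ be the probability of reaching box $i$ along the sequence. The utility is at most
\[
z+\sum_{i\in S}\sigma_i\big(\E(V_i-y)^+-c_i+4\Pr[Y_i>y-3]\big)\le z+\sum_{i\in S}\E(Y_i-y)^++\frac8{y-3}.
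\]
The last term is at most $9\eps$. If $z=G(\ell(S))$, the other terms sum to $\Phi(S)$. If $z=y-3$, they sum to at most $y-1<\Phi(\emptyset)$.
\end{proof}

\begin{definition}
The \emph{capped problem} $\I_2$ has two phases and no costs other than the following payments, which may be negative. In the first phase, opening box $i$ pays $\E(V_i-L-2)^+-c_i$, and its offer $g$ is replaced by $\big(g-(V_i-L-2)^+\big)^+$. The first reward $y>L$ starts the second phase, with \emph{level} $y$. There, opening box $i$ pays $\E(Y_i-y)^+$ and produces no reward or offer. In both phases, opening box $i$ takes time $\ell_i$, and halting pays the best current offer.
\end{definition}

\begin{lemma}\label{lem:cap}
We have $\OPT(\I_2)\ge\OPT(\I_1)-9\eps$. A strategy of utility $u$ for $\I_2$ yields a strategy of utility at least $u-4\eps$ for $\I_1$.
\end{lemma}

\begin{proof}
The two problems agree until the first reward $y>L$. The first-phase payments account, in expectation, for the costs and for the excess $x=(y-L-2)^+$. Let $G$ and $G'$ be the envelopes of the offers in $\I_1$ and $\I_2$ at this moment. Nothing is revealed in the second phase, so a continuation in $\I_2$ amounts to choosing a set $S$. Including $x$, it earns
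\[
\Phi'(S)=x+G'(\ell(S))+\sum_{i\in S}\E(Y_i-y)^+ .
\]
Since $x+G'\ge G$, we have $\Phi'\ge\Phi$, and Lemma~\ref{lem:high} gives the first statement.

All earlier offers are at most $L$. Hence $\Phi'(S)=\Phi(S)$ if $x=0$ or $G'(\ell(S))>L$. In the remaining case, $\Phi'(S)\le x+L+2=y=\Phi(\emptyset)$. Applying Lemma~\ref{lem:high} to $S$ or to $\emptyset$, respectively, gives the second statement.
\end{proof}

Define the \emph{mass} of box $i$ as $m_i=q_i+\E(Y_i-L)^+>0$. The total mass is at most $M$. In either phase, the payment of box $i$ lies between $-(L+2)q_i$ and $\E(Y_i-L)^+$, so its absolute value is at most $Bm_i$. Positive payments sum to at most $2$, and offers are at most $L+2$. Consequently, \emph{no continuation in $\I_2$ ever earns more than $B$}, while halting earns at least $0$.

\subsection{Rounding the Ages}\label{sec:round}

Put $\zeta(\mu)=\big(2M^2B^2L^2\,2^{\lceil M/\mu\rceil}\big)^{-1}$, $\mu_0=1$, and $\mu_{j+1}=\zeta(\mu_j)^2$. For some $j<k$, the boxes with mass in $(\mu_{j+1},\mu_j]$ have total mass at most $M/k=\eps/B$. Fix this $j$, and write $\mu=\mu_j$ and $\zeta=\zeta(\mu)$. Call these boxes \emph{medium}, those of mass above $\mu$ \emph{large}, and those of mass at most $\zeta^2$ \emph{small}. There are at most $M/\mu$ large boxes.

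The \emph{rate} of a box is $\ell_i/m_i$. Sort the small boxes by rate, and cut the list into at most $M/\zeta+1$ consecutive groups, each of mass at most $2\zeta$. Call the largest rate in a group a \emph{pivot}. Define
\begin{align*}
\Gamma_0&=\{0\}\cup\{\lfloor a\zeta^2\rho\rfloor:\rho\text{ a pivot},\ a=1,\dots,M/\zeta^2\},\\
\Gamma&=\{\ell(A)+t: A\text{ a set of large boxes},\ t\in\Gamma_0\}.
\end{align*}
Both sets have bounded size. Their consecutive elements may be extremely far apart. The next lemma shows that a deadline can nevertheless be moved down to a grid point.

\begin{lemma}\label{lem:mark}
For every integer $d\ge0$ there are $t\in\Gamma_0$ with $t\le d$ and a randomized rule with the following property. The rule is shown a sequence of distinct small boxes of total length at most $d$, chosen independently of its coins. It decides on arrival whether to mark each box. The unmarked boxes always have total length at most $t$, and the marked boxes have expected total mass at most $2M\zeta$.
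\end{lemma}

\begin{proof}
Assume $d>0$, since otherwise the sequence is empty. Let $\rho$ be the largest pivot that is at most $d/\zeta$, or $0$ if there is none. Mark every box of rate above $\rho$. The boxes of the sequence with rate above $d/\zeta$ have total mass at most $\zeta$. Those with rate in $(\rho,d/\zeta]$ belong to a single group, as otherwise that interval would contain a pivot. So they have mass at most $2\zeta$.

The remaining boxes have total length at most $M\rho$. If $d\ge M\rho$, take $t=\lfloor M\rho\rfloor$ and mark nothing else.

Otherwise $\zeta\rho\le d<M\rho$, so $[(1-\zeta)d,d]$ contains a multiple of $\zeta^2\rho$. Let $t\in\Gamma_0$ be its integer part. Lay the boxes end to end in $[0,d]$ as they arrive. In advance, cut $[0,d]$ into $1/\zeta$ equal windows and choose one uniformly. Mark also every box that meets the interior of this window. The unmarked length is an integer that is at most $(1-\zeta)d$, and hence at most $t$. The boxes contained in the window have expected mass at most $M\zeta$, and at most two other boxes meet its interior. In total, the expected marked mass is at most $3\zeta+M\zeta+2\zeta^2\le2M\zeta$.
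\end{proof}

\begin{definition}
The \emph{rounded problem} $\I_3$ differs from $\I_2$ in three ways.
\begin{itemize}
\item Each offer $g$ is replaced by $\hat g(\tau)=\max\{\eps\lfloor g(t)/\eps\rfloor:t\in\Gamma,\ t\ge\tau\}$, where $\max\emptyset=0$.
\item The level $y$ is replaced by the largest possible reward $\hat y$ with $\lfloor L\psi(\hat y)\rfloor=\lfloor L\psi(y)\rfloor$.
\item The strategy must halt after its $k$-th positive reward.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:round}
We have $\OPT(\I_3)\ge\OPT(\I_2)-5\eps$. Every strategy for $\I_3$ earns at least as much in $\I_2$.
\end{lemma}

\begin{proof}
The second statement holds because $\hat g\le g$ and $\hat y\ge y$.

For the first, follow a run of an optimal strategy for $\I_2$ and mark boxes as follows. Mark all medium boxes. When a positive reward appears, with offer $g$, consider each positive multiple $a\le g(0)$ of $\eps$. Let $d_a$ be the largest age, not exceeding the total length of all boxes, at which $g\ge a$. For each set $A$ of large boxes with $\ell(A)\le d_a$, start a fresh copy of the rule of Lemma~\ref{lem:mark} with $d=d_a-\ell(A)$. Show it the subsequent small boxes of the run for as long as their total length stays at most $d$. A small box is marked if any copy marks it. The expected number of positive rewards is at most $M$, so the expected marked mass is at most
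\[
\eps/B+M\cdot BL\cdot2^{M/\mu}\cdot2M\zeta\le2\eps/B .
\]

In $\I_3$, open the unmarked boxes and simulate the marked ones. The run being followed is then independent of the coins of the rules. Halt early if a marked box draws a positive reward, or at the $k$-th positive reward. Each mark is decided before the reward of its box is drawn, and an early halt loses at most $B$. Thus a marked box $i$ loses at most $Bq_i+\E(Y_i-L)^+\le Bm_i$ in expectation, through early halting and its missing payment. These losses total at most $2\eps$. Halting at the $k$-th positive reward loses at most $BM/k=\eps$, by Markov's inequality. Rounding the level loses at most $\psi(y)-\psi(\hat y)\le\eps$.

Finally, suppose there is no early halt and the run collects an offer $g$ at a value in $[a,a+\eps)$, where $a>0$ is a multiple of $\eps$. Let $A$ be the set of large boxes that came after this offer. The small boxes that came after it have total length at most $d_a-\ell(A)$, so all of them were shown to the copy for $(a,A)$. Let $t$ be the grid point of that copy. In $\I_3$ the offer has age at most $\ell(A)+t$. This number lies in $\Gamma$ and is at most $d_a$, so $\hat g$ is worth at least $a$. The final collection therefore loses at most $\eps$.
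\end{proof}

\subsection{Block Trees}\label{sec:trees}

A positive reward affects $\I_3$ only through its \emph{signal}: the rounded offer, together with the rounded level if the reward exceeds $L$. The set $\Omega$ of signals has bounded size, since $\hat g$ is determined by its values on $\Gamma$ and there are at most $2L+1$ rounded levels.

A \emph{state} $s$ consists of the unopened boxes and the list of signals received, with their ages. Let $s-S$ be the state after the boxes of $S$ are opened without a signal, and let $s+\omega$ be $s$ with the signal $\omega$ added at age $0$. In state $s$, box $i$ pays $b_i(s)$ and emits $\omega$ with probability $q_{i\omega}(s)$. These numbers depend only on the phase and the level, and $q_{i\omega}(s)=0$ in the second phase.

Let $W(s)\in[0,B]$ be the optimal utility from $s$. Having more boxes and younger offers cannot hurt, so
\begin{equation}\label{eq:mono}
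W(s-S)\le W(s)\qquad\text{and}\qquad W(s-S+\omega)\le W(s+\omega).
\end{equation}

\begin{definition}
In a \emph{block tree}, each node $v$ has a state $s_v$, and the root has the initial state. An internal node $v$ has fewer than $k$ signals and carries a set $S_v$ of unopened boxes. It has a child $v_\bot$ with state $s_v-S_v$. In the first phase it also has, for each $\omega\in\Omega$, a child $v_\omega$ with state $s_v-S_v+\omega$. The \emph{parameters} of $v$ are
\[
b_v=\sum_{i\in S_v}b_i(s_v)\qquad\text{and}\qquad q_{v\omega}=\sum_{i\in S_v}q_{i\omega}(s_v).
\]
Writing $q_v=\sum_\omega q_{v\omega}$, we require that $|S_v|=1$ or $q_v\le\delta$. The \emph{value} of a leaf is the best current offer in its state. For an internal node,
\[
\val(v)=b_v+\sum_\omega q_{v\omega}\val(v_\omega)+(1-q_v)\val(v_\bot).
\]
The value of the tree is that of its root.
\end{definition}

The value is the expected payoff of a walk down the tree with transition probabilities $q_{v\omega}$ and $1-q_v$. In particular, $\val(v)\le B$ for every $v$.

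\begin{lemma}\label{lem:tree}
There is a block tree with a bounded number of nodes and value at least $\OPT(\I_3)-2\eps$.
\end{lemma}

\begin{proof}
Let $s_0$ be the initial state or a state just after a signal. Follow optimal decisions from $s_0$, assuming that no signal occurs. This gives boxes $i_1,i_2,\dots$ and states $s_u=s_0-\{i_1,\dots,i_u\}$. End the list when the optimal decision is to halt. \emph{Truncate} it earlier if the signal probabilities of its boxes sum to $1/\delta$ or more. By optimality,
\begin{equation}\label{eq:bellman}
W(s_{u-1})-W(s_u)=b_{i_u}(s_0)+\sum_\omega q_{i_u\omega}(s_0)\big(W(s_u+\omega)-W(s_u)\big).
\end{equation}

In the second phase, the whole list forms one block. In the first phase, cut it greedily into maximal blocks $\{i_{a+1},\dots,i_e\}$ that are singletons or satisfy both of the following:
\begin{enumerate}
\item[(i)] their signal probabilities sum to at most $\delta$;
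\item[(ii)] $W(s_{a+1}+\omega)-W(s_e+\omega)\le\delta$ for every $\omega$.
\end{enumerate}
Each block but the last violates (i) or (ii) when the next box is appended. The probabilities in the list sum to at most $1/\delta+1$, so (i) is violated at most $2(1/\delta+1)/\delta$ times. By \eqref{eq:mono}, (ii) is violated at most $|\Omega|B/\delta$ times. Join the blocks by $\bot$-edges, ending in a leaf, and repeat the construction at every child $v_\omega$. The recursion has depth at most $k$, so the tree has bounded size.

Sum \eqref{eq:bellman} over the block of a node $v$. By \eqref{eq:mono} and (ii), we have $W(s_u)\ge W(s_e)$ and $W(s_u+\omega)\le W(s_e+\omega)+\delta$ within the block. Hence
\[
W(s_v)\le b_v+\sum_\omega q_{v\omega}W(s_{v_\omega})+(1-q_v)W(s_{v_\bot})+\delta q_v .
\]
Apply this inequality along the walk. The expected sum of the $q_v$ is the expected number of signals, which is at most $k$. At a leaf, $W$ equals the value unless the list was truncated, in which case it is larger by at most $B$. The walk enters at most $k$ nonempty lists, and it reaches the end of a truncated one with conditional probability at most $e^{-1/\delta}\le\delta$. The total loss is at most $\delta k+Bk\delta\le2\eps$.
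\end{proof}

\begin{lemma}\label{lem:run}
A block tree of value $u$ yields a strategy of utility at least $u-2\eps$ for $\I_3$.
\end{lemma}

\begin{proof}
At node $v$, go through $S_v$ in a fixed order until a signal occurs. On reaching a box, open it with probability $(1-\delta)/(1-(1-\delta)Q)$, where $Q\le\delta$ is the sum of the signal probabilities of the earlier boxes of $S_v$. By induction, each box of $S_v$ is opened with probability exactly $1-\delta$. On signal $\omega$, move to $v_\omega$. If no signal occurs, toss a coin so that, overall, we move to $v_\bot$ with probability $1-q_v$ and halt with probability $\delta q_v$. At a leaf, halt.

On arrival at $v$ we hold the signals of $s_v$, with ages no larger than in $s_v$. Let $U(v)$ be the least utility of the continuation over such arrivals. Then $U(v)\ge\val(v)$ at leaves, and otherwise
\[
U(v)\ge(1-\delta)b_v+(1-\delta)\sum_\omega q_{v\omega}U(v_\omega)+(1-q_v)U(v_\bot).
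\]
We claim that $U(v)\ge(1-\delta)\val(v)-\delta Bj$ when $s_v$ has $k-j$ signals. The inductive hypothesis and $\val(v_\omega)\le B$ give $U(v_\omega)\ge\val(v_\omega)-\delta Bj$. Substituting this and the hypothesis for $v_\bot$ proves the claim. At the root the loss is at most $\delta B(k+1)\le2\eps$.
\end{proof}

\subsection{Our Adaptive Strategy}\label{sec:lp}

\begin{lemma}\label{lem:lp}
A block tree of value at least $\OPT(\I_3)-3\eps$ can be found in time $f(\eps)\cdot\mathrm{poly}(|\I|)$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the tree of Lemma~\ref{lem:tree}, and let $N$ be the bound on its size. With its shape and leaf values fixed, the value of a tree is a polynomial in the parameters. This polynomial has bounded size and coefficients, and the parameters lie in $[-BM,BM]$. So there is a computable $\eta=\eta(\eps)\in(0,\delta]$ such that changing each parameter by at most $2\eta$ changes the value by at most $\eps$.

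Let $D=N(2|\Omega|+3)$, and call box $i$ \emph{heavy} if $m_i>\eta/(DB)$. The number of heavy boxes is bounded. A \emph{placement} is a possibly empty set of internal nodes, no two on a common root-to-leaf path. Choosing the sets $S_v$ amounts to choosing a placement for each box. We guess the following information about $\mathcal T$, for which there is a bounded number of possibilities:
\begin{itemize}
\item its shape, including the edge labels, and the placements of the heavy boxes;
\item for each parameter, the interval of a grid of mesh $\eta$ that contains it;
\item for each leaf of positive value, a signal edge above it, with offer $\hat g$, and a point $t\in\Gamma$ such that the leaf has value $\hat g(t)$ and the offer has age at most $t$ there.
\end{itemize}
The last item exists by the definition of $\hat g$.

Introduce variables $x_{iP}\ge0$ with $\sum_Px_{iP}=1$ for every box $i$ that is not heavy, where $P$ ranges over placements. A first-phase node holding a heavy box with $q_i>\delta$ may hold nothing else, so we omit the placements that contain it. At every other internal node, require $q_v\le\delta$. Require each parameter to lie in its interval. For each leaf of positive value, require the total length of the blocks between the guessed edge and the leaf to be at most $t$.

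The shape determines the phase and level of every node. These requirements are therefore at most $D$ linear inequalities. For the correct guess, $\mathcal T$ satisfies them.

Compute a vertex of the feasible region. If there are $n'$ equalities, the vertex has at most $n'+D$ nonzero coordinates, so at most $D$ boxes are placed fractionally. Remove these boxes. This preserves the upper bounds on the $q_v$ and on the lengths. It changes each parameter by at most $D\cdot B\cdot\eta/(DB)=\eta$. We obtain a block tree whose leaf values are at least those of $\mathcal T$, and whose parameters are within $2\eta$ of those of $\mathcal T$. Its value is at least that of $\mathcal T$ minus $\eps$. We try all guesses and output the best valid tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eptas}]
Construct $\I_1$, $\I_2$ and $\I_3$, which takes time $f(\eps)\cdot\mathrm{poly}(|\I|)$. Compute the tree of Lemma~\ref{lem:lp} and execute it as in Lemma~\ref{lem:run}. By Lemmata~\ref{lem:cap} and~\ref{lem:round}, this earns at least
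\[
\OPT(\I_3)-5\eps\ge\OPT(\I_2)-10\eps\ge\OPT(\I_1)-19\eps
\]
in $\I_3$, and hence in $\I_2$. Lemma~\ref{lem:cap} turns it into a strategy of utility at least $\OPT(\I_1)-23\eps$ for $\I_1$. Lemma~\ref{lem:reserve} then gives a strategy for $\I$ of utility at least
\[
(1-\eps)\big(\OPT(\I)-23\eps\big)\ge(1-47\eps)\,\OPT(\I).
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\section{Two Hard Special Cases}

The notation of this section is independent of the previous one. An instance of three-dimensional matching consists of disjoint sets $X_1,X_2,X_3$ of size $m$ and a set of triples $T\subseteq X_1\times X_2\times X_3$. Let $\nu$ be the largest number of pairwise disjoint triples.

\begin{theorem}[due to Petrank \cite{Pet}]
There are constants $\Delta$ and $\gamma\in(0,1)$ such that it is NP-hard to distinguish $\nu=m$ from $\nu\le(1-\gamma)m$, when every element lies in at most $\Delta$ triples.
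\end{theorem}

We may assume that $\gamma$ is rational, $m\ge2$, and every element lies in some triple. For a list $U$ of triples, possibly with repetitions, let $N_h(U)$ be the number of elements of $X_h$ that it covers. Deleting, for each element, all but the first triple that contains it leaves a matching. Therefore
\begin{equation}\label{eq:match}
\sum_{h=1}^3\big(|U|-N_h(U)\big)\ge|U|-\nu .
\end{equation}
We also use the following bound for nonnegative numbers $z_i$:
\begin{equation}\label{eq:max}
\max_iz_i\ge\sum_iz_i-\sum_{i<j}\min(z_i,z_j).
\end{equation}

We prove that approximating $\OPT$ is NP-hard. All rewards in our instances are at most a constant, so the utility of a polynomial-time strategy can be estimated by sampling. It follows that near-optimal strategies cannot be computed and run in polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

\subsection{The Pandora's Box Problem With Time Slots}

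\begin{theorem}\label{thm:slots}
For some $\eps_0>0$, it is NP-hard to approximate $\OPT$ within a factor $1+\eps_0$ for Pandora's Box With Time Slots. This holds with zero costs, no discounting, and time-independent distributions on $\{0,1,2\}$.
\end{theorem}

\begin{proof}
The rounds are ordered as follows. First, each $x\in X_1$ owns one round fewer than the number of triples containing it. Next comes a round in which only a \emph{coin} box is available. Its reward $C$ is uniform on $\{0,1\}$. Finally, each $x\in X_2\cup X_3$ owns one round.

Let $\lambda=\gamma/(100\Delta^2)$ and $p=\lambda/m$. The other boxes are listed below, with their weights $w^c=\E(V-c)^+/p$.
\[
\begin{array}{l|l|cc|cc}
\text{box}&\text{available in}&\Pr[V=1]&\Pr[V=2]&w^0&w^1\\\hline
\text{one per triple}&\text{the rounds of its elements}&p&p&3&1\\
\text{one filler per }x\in X_2&\text{the round of }x&0&p&2&1\\
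\text{one filler per }x\in X_3&\text{the round of }x&3p&0&3&0
\end{array}
\]
Put $\Theta=\frac12+\frac p2(4|T|+4m)$.

\emph{Upper bound.} Any strategy collects at most $C+\sum(V_i-C)^+$, where the sum is over the opened boxes other than the coin. Each such $V_i$ is independent of the pair consisting of $C$ and the decision to open box $i$. So the utility is at most $\frac12$ plus $p$ times the expected total $w^C$-weight of these boxes.

Let $U$ be the set of triples opened before the coin round, and let $R=T\setminus U$. Both are independent of $C$. If $C=0$, the total weight is at most $3|U|+5m+N_2(R)$. If $C=1$, it is at most $|U|+m+N_3(R)$. The set $R$ has a subset $R'$ with exactly one triple for each element of $X_1$, and $N_h(R)\le N_h(R')+|R|-m$. By \eqref{eq:match}, $N_2(R')+N_3(R')\le m+\nu$. Hence the two bounds sum to at most
\[
4(|T|-|R|)+6m+(m+\nu)+2(|R|-m)\le4|T|+3m+\nu .
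\]
If $\nu\le(1-\gamma)m$, this gives $\OPT\le\Theta-\gamma\lambda/2$.

\emph{Lower bound.} Suppose there is a perfect matching. Open all other triples in the rounds of $X_1$, and then the coin. If $C=0$, open the matching in the rounds of $X_2$ and the fillers of $X_3$, for weight $3|T|+3m$. If $C=1$, open the fillers of $X_2$ and the matching in the rounds of $X_3$, for weight $|T|+m$.

In either case, the probabilities that these boxes are nonzero, the coin excluded, sum to at most $5\Delta\lambda$. Applying \eqref{eq:max} to $z_i=(V_i-C)^+\le2$ gives $\OPT\ge\Theta-(5\Delta\lambda)^2=\Theta-\gamma\lambda/4$. The two cases differ by a constant, and $\OPT\le2$.
\end{proof}

A box can be made useless outside its slots by giving it either cost $3$ or reward $0$ there. This yields the following.

\begin{corollary}
Pandora's Box Over Time is APX-hard with instant inspection and no discounting, even if only the costs, or only the distributions, depend on time.
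\end{corollary}

\subsection{Constrained Pandora's Box With a Matroid}

Now boxes may be opened in any order, provided that the opened set is independent in a given matroid. We can no longer force any decision to precede the coin. Instead, the triples themselves will generate the information.

\begin{theorem}\label{thm:matroid}
For some $\eps_1>0$, it is NP-hard to approximate $\OPT$ within a factor $1+\eps_1$ for Constrained Pandora's Box with a transversal matroid. This holds with zero costs and four distinct reward distributions.
\end{theorem}

\begin{proof}
There are three \emph{triple boxes} for each triple and one \emph{filler} for each element. A set of boxes is independent if its members can be assigned distinct elements, where a triple box takes one of its three elements and a filler takes its own. The rank is $3m$, and the triple boxes alone already have this rank.

Let $q=1/m$, $\lambda=\gamma^2/10^5$ and $A=1000$. A box either \emph{fails}, with reward $0$ and bonus $\xi=0$, or \emph{succeeds}, with reward $A+\xi$ for a bonus $\xi\ge0$.
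\begin{itemize}
\item A triple box succeeds with each bonus in $\{1,2,3\}$ with probability $q/3$.
\item A filler of $X_k$ succeeds with bonus $2/\lambda^2$ with probability $q\lambda^2$. It succeeds with bonus $a\in\{0,\dots,4\}$ with probability $3q\lambda$ if $a=k$, with probability $0$ if $|a-k|=1$, and with probability $q\lambda$ otherwise.
\end{itemize}
A filler succeeds with probability at most $6q\lambda\le q/2$, and every box has $\E\xi\le3q$. For $h\in\{1,2,3\}$, we have $2(k-h)^+-(k-1-h)^+-(k+1-h)^+=-\mathbf 1_{h=k}$. So a filler of $X_k$ satisfies
\begin{equation}\label{eq:filler}
\E(\xi-h)^+=q\,(u_h-\lambda\mathbf 1_{h=k})\ge q,\qquad\text{where }u_h=2-h\lambda^2+\lambda\sum_{a=0}^4(a-h)^+ .
\end{equation}
A triple box satisfies $\E(\xi-h)^+\le q$.

Since opening is free, some deterministic optimal strategy always opens $3m$ boxes. Fix one, and call the sequence it opens while all boxes fail its \emph{failure path}.

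\begin{claim}
The failure path contains no filler.
\end{claim}

\begin{proof}
Otherwise, consider the last filler on it, followed by $j<3m$ triple boxes. Skip this filler and continue as if it had failed. If the $j$ triple boxes fail too, open one more triple box, which is possible because the triple boxes have full rank.

Condition on reaching the filler. The probability of some success rises by at least $(1-q)^jq/2\ge q/128$. The bonuses of the later boxes have expected sum at most $3m\cdot3q=9$. So the expected largest bonus falls by at most $3q+9q/2<Aq/128$. This contradicts optimality.
\end{proof}

Let $U_j$ consist of the first $j$ boxes of the failure path. The first success occurs at position $j$ with bonus $h$ with probability $\pi_j=\frac q3(1-q)^{j-1}$. Define
\[
F(j,h)=q\big[(3m-j)u_h-\lambda(m-j)^+\big],\qquad
\Theta=\sum_{j=1}^{3m}\sum_{h=1}^3\pi_j\big(A+h+F(j,h)\big).
\]

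\emph{Upper bound.} After such a success, the further gain is at most the largest value of $\sum_{i\in S}\E(\xi_i-h)^+$ over sets $S$ of unopened boxes with $U_j\cup S$ independent. Fix such a set and an assignment of $U_j\cup S$ to elements. By \eqref{eq:filler}, each box of $S$ contributes no more than the filler of its element. There are $3m-j$ elements not assigned to $U_j$, and at least $m-N_h(U_j)$ of them lie in $X_h$. So the further gain is at most
\[
F(j,h)-q\lambda\big(\min(j,m)-N_h(U_j)\big),
\]
where the subtracted term is nonnegative.

Suppose $\nu\le(1-\gamma)m$. At least $\gamma m/2$ indices $j$ lie in $[(1-\gamma/2)m,m]$. For each of them $\pi_j\ge q/12$, and \eqref{eq:match} gives $\sum_h(j-N_h(U_j))\ge\gamma m/2$. Hence $\OPT\le\Theta-\gamma^2\lambda/48$.

\emph{Lower bound.} Suppose there is a perfect matching. Open the first copies of its triples, then the second copies, and then the third, until a box succeeds. Say this happens at position $j$ with bonus $h$. Assign the opened first copies to their elements in $X_h$, and the other opened copies to their remaining elements. Then open the fillers of all unassigned elements.

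For these fillers, $\sum_i\E(\xi_i-h)^+=F(j,h)$. Their success probabilities sum to at most $18\lambda$, and their probabilities of the bonus $2/\lambda^2$ sum to at most $3\lambda^2$. By \eqref{eq:max},
\[
\OPT\ge\Theta-\frac12\Big(4(18\lambda)^2+\frac2{\lambda^2}(3\lambda^2)^2\Big)=\Theta-657\lambda^2\ge\Theta-\gamma^2\lambda/96 .
\]
The two cases differ by a constant, and $\OPT\le A+9$.
\end{proof}

\section{Conclusions}

We have determined which ingredients of Pandora's Box Over Time are compatible with near-optimal search. Processing times and the decay of inspected rewards admit an EPTAS, whereas costs or distributions that change over time make the problem APX-hard.

Several questions remain. Our lower bounds are close to $1$, and we do not determine the best constant for the general problem or for time slots. The function $f$ in Theorem~\ref{thm:eptas} is a tower of exponentials, so a practical scheme would need new ideas. Finally, our scheme uses the assumption of \cite{A+} that the horizon leaves room for every box. It would be interesting to combine arbitrary discounting with a binding time budget.

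\end{document}
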